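\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\text{\normalfont\scshape f}}
\newcommand{\ind}{\mathsf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title[Smoothing by one-dimensional disorder]{A smoothing theorem for short-range systems\\ with one-dimensional disorder}
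\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quenched free energy of a short-range system whose disorder is i.i.d.\ along one direction is twice continuously differentiable along smooth families of equivalent disorder distributions. The result covers all finite-range quantum spin chains, including at zero temperature, and all finite-range lattice models with layered disorder, in any dimension. Such disorder was known to remove first-order transitions. We show that, however weak, it also removes every divergence and every jump of the conjugate susceptibility or specific heat. The second derivative obeys an explicit bound, uniform in the volume, and the regularity $C^2$ is optimal under our assumptions. The main tool is a second-order inequality for functions of independent variables, obtained by splitting a random walk at its maximum.
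\end{abstract}

\maketitle

\section{Introduction and main results}

Harris~\cite{Harris} argued that a critical point with a divergent specific heat cannot survive the addition of quenched disorder. Two rigorous theories describe how disorder smooths a free energy. The first, due to Aizenman and Wehr~\cite{AW} and extended to quantum systems in \cite{GAL,AGL}, allows general interactions but controls only the first derivative. The second, the \emph{smoothing inequality} of Giacomin and Toninelli~\cite{GT}, sharpened by Caravenna and den Hollander~\cite{CdH}, reaches second order. It requires, however, a polymer-like model that can avoid the disorder at little cost. In this paper we obtain second-order smoothing for general interactions. We show that, when the disorder varies in one direction and the interaction has short range, \emph{the free energy is of class $C^2$}.

The models are described in Section~\ref{sec:mot}, the assumptions in Section~\ref{sec:ass} and the free energy in Section~\ref{sec:fe}. The results are stated in Section~\ref{sec:res} and compared with earlier work in Section~\ref{sec:disc}. Sections~\ref{sec:bound}--\ref{sec:opt} contain the proofs.

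\subsection{Motivation}\label{sec:mot}

The disorder takes values in a measurable space $A$. We call the elements of $A$ \emph{letters} and finite sequences of letters \emph{words}. We write $|w|$ for the length of a word, $uv$ for concatenation and $\emptyset$ for the empty word. Two classes of models should be kept in mind.

\begin{itemize}
\item \emph{Quantum spin chains.} To each letter $x$ we attach, measurably, a Hermitian operator $V(x)$ on $\mathbb{C}^q\otimes\mathbb{C}^q$. For a word $w$ of length $N$ and a temperature $T>0$, set
\begin{equation}\label{eq:chain}
H_w:=\sum_{n=1}^N V_{n-1,n}(w_n),\qquad \Phi(w):=T\log\tr e^{-H_w/T}.
\end{equation}
Here $H_w$ acts on the sites $0,\dots,N$ and $\tr$ is the normalized trace. For $T=0$ we let $-\Phi(w)$ be the ground state energy of $H_w$.

\item \emph{Layered models.} Consider classical spins, with values in a probability space, on $\{0,\dots,N\}\times\Lambda$, where $\Lambda$ is a box in $\Z^{d-1}$. Their energy, in units of the temperature, is $\sum_{n=1}^N\sum_{y\in\Lambda}U_{n,y}(w_n)$. The $U_{n,y}(x)$ are translates of a bounded local function $U(x)$ of the spins, and involve only the layers $n-1$ and $n$. We set $\Phi(w):=\lim_{\Lambda\uparrow\Z^{d-1}}|\Lambda|^{-1}\log Z_{\Lambda,w}$, with $Z_{\Lambda,w}$ the partition function. The prototype is the Ising model of McCoy and Wu~\cite{MW}.
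\end{itemize}

Any finite range reduces to these cases by grouping consecutive sites or layers. Without disorder, both classes contain first-order transitions and critical points with infinite specific heat.

\subsection{Assumptions}\label{sec:ass}

Fix a measurable function $c\colon A\to[0,\infty)$. All we use about the model is that cutting it at a letter $x$ costs at most $c(x)$.

\begin{assumption}[The model]\label{ass:model}
$\Phi$ is a measurable real function on words such that $\Phi(\emptyset)=0$ and, for all words $u,v$ (possibly empty) and all letters $x$,
\begin{equation}\label{eq:cut}
|\Phi(uxv)-\Phi(u)-\Phi(v)|\le c(x).
\end{equation}
\end{assumption}

For \eqref{eq:chain} this holds with $c(x)=\|V(x)\|$, for every $T\ge0$. Indeed, deleting a term of $H_w$ changes $\Phi$ by at most the norm of that term, and leaves two independent chains. For layered models it holds with $c(x)=\|U(x)\|_\infty$, for the same reason. Iterating \eqref{eq:cut}, we get
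\begin{equation}\label{eq:cuts}
|\Phi(uwv)-\Phi(u)-\Phi(v)|\le\sum_{i=1}^{|w|}c(w_i)\qquad\text{for } w\ne\emptyset.
\end{equation}

\begin{assumption}[The disorder]\label{ass:dis}
The letters $\omega_1,\omega_2,\dots$ are i.i.d.\ with law $\nu_t=p_t\,\mu$, where $\mu$ is a $\sigma$-finite measure on $A$ and $t$ lies in an open interval $I$. The map $t\mapsto p_t$ is of class $C^2$ from $I$ to $L^1((1+c)\mu)$. With $\phi_t:=(p_t'/p_t)\ind_{\{p_t>0\}}$, the integral $\int(1+c)\phi_t^2\,\dd\nu_t$ is locally bounded in $t$.
\end{assumption}

We write $\E_t$ for the corresponding expectation. Since densities are non-negative, $p'_t=0$ a.e.\ on $\{p_t=0\}$. Hence $p_t'=\phi_tp_t$ and $\int\phi_t\,\dd\nu_t=0$.

\begin{remark}\label{rem:ex}
Let $A\subseteq\R^D$ and $c(x)\le C(1+|x|)$. In the following cases Assumption~\ref{ass:dis} holds and the laws $\nu_t$ are mutually equivalent.

(a) \emph{Tilting.} $\nu_t(\dd x)\propto e^{tx}\mu(\dd x)$, where $\mu$ is any law on $\R$ whose Laplace transform is finite on $I$. This includes varying the concentration in a binary alloy.

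(b) \emph{Shifting.} $p_t(x)=\rho(x-t)$, where $\rho$ is a positive $C^2$ density on $\R$ such that $(1+|x|)(\rho+|\rho''|+\rho'^2/\rho)$ is integrable.

(c) \emph{Heating.} $\nu_t$ is the law of $tX$, $t>0$, where $X$ has independent Gaussian, Gamma or log-normal coordinates. If the energy is linear in the letters, i.e., if all couplings are random, then $t$ is the inverse temperature.
\end{remark}

\subsection{Free energy}\label{sec:fe}

The \emph{quenched free energy} is
\begin{equation}\label{eq:fe}
\f(t):=\lim_{N\to\infty}\frac{e_N(t)}{N},\qquad e_N(t):=\E_t[\Phi(\omega_1\cdots\omega_N)].
\end{equation}
The limit exists and is finite: by \eqref{eq:cut}, the sequence $e_{N-1}(t)+\int c\,\dd\nu_t$ is sub-additive, and $|e_N(t)|\le N\int c\,\dd\nu_t$.

The second derivative of $\f$ is a susceptibility when $t$ is a field, and gives the specific heat when $t$ is the inverse temperature. In Ehrenfest's classification, a transition is of first order when $\f$ is not $C^1$, and of second order when $\f$ is $C^1$ but not $C^2$. The latter includes a power divergence $|t-t_c|^{-\alpha}$ of $\f''$, the logarithm of the planar Ising model and the jump of mean-field theory.

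For polymers that can avoid the disorder at a polynomial cost $N^{-\gamma}$, one has $\f\ge0$. If $t$ is a tilt of a centered law of unit variance and $\f(0)=0$, then \cite[Theorem 1.5]{CdH} gives
\begin{equation}\label{eq:GT}
0\le\f(t)\le\tfrac{\gamma}{2}\,[1+o(1)]\,t^2,\qquad t\to0.
\end{equation}
The proof lets the polymer jump between rare favorable stretches. The models of Section~\ref{sec:mot} cannot jump over their disorder, and in general they have no phase in which $\f$ is known.

\subsection{Main results}\label{sec:res}

\subsubsection*{$\bullet$ Bounding}

Our first result is an analogue of \eqref{eq:GT} that holds at every value of the parameter, and already in finite volume. Define
\begin{equation}\label{eq:B}
B_t:=\int c\,|p_t''|\,\dd\mu+4\pi\Big(\int c\,\phi_t^2\,\dd\nu_t+\int c\,\dd\nu_t\int\phi_t^2\,\dd\nu_t\Big).
\end{equation}
This quantity is locally bounded in $t$, and it depends on the model only through $c$.

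\begin{theorem}[Smoothing inequality]\label{th:bound}
Under Assumptions~{\rm\ref{ass:model}} and~{\rm\ref{ass:dis}}, $e_N\in C^2(I)$ and
\begin{equation}\label{eq:finite}
|e_N''(t)|\le N B_t\qquad\forall\,N\in\N,\ t\in I.
\end{equation}
Consequently $\f\in C^1(I)$ and, for $t,t+s\in I$,
\begin{equation}\label{eq:smooth}
|\f(t+s)-\f(t)-s\,\f'(t)|\le\frac{s^2}{2}\sup_{0\le\theta\le1}B_{t+\theta s}.
\end{equation}
\end{theorem}

Theorem~\ref{th:bound} rests on the following inequality, which needs no translation invariance.

\begin{proposition}[Second-order inequality]\label{pr:key}
Let $X_1,\dots,X_N$ be independent random variables and let $G$ be a real function of them. Suppose that for each $k$ there are measurable functions $L_k$, $R_k$ and $c_k\ge0$ such that
\begin{equation}\label{eq:split}
|G-L_k(X_1,\dots,X_{k-1})-R_k(X_{k+1},\dots,X_N)|\le c_k(X_k)\qquad\text{a.s.}
\end{equation}
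Let $\phi_k=\phi_k(X_k)$ be centered, with $\E[(1+c_k)(1+\phi_k^2)]<\infty$. Then
\begin{equation}\label{eq:key}
\Big|\sum_{i\ne j}\E[G\,\phi_i\phi_j]\Big|\le4\pi\sum_{k=1}^N\Big(\E[c_k\phi_k^2]+\E[c_k]\,\E[\phi_k^2]\Big).
\end{equation}
\end{proposition}

\subsubsection*{$\bullet$ Smoothing}

Theorem~\ref{th:bound} excludes divergences of $\f''$. Our main result also excludes jumps and all other discontinuities.

\begin{theorem}[No transitions of first or second order]\label{th:C2}
Under Assumptions~{\rm\ref{ass:model}} and~{\rm\ref{ass:dis}}, if the laws $\nu_t$, $t\in I$, are mutually equivalent, then $\f\in C^2(I)$.
\end{theorem}

For example, by Remark~\ref{rem:ex}(c), the specific heat of a layered Ising, Potts, Ashkin--Teller or $O(n)$ model with log-normal couplings is continuous at all positive temperatures. This holds in every dimension and for any non-zero variance of the couplings.

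\subsubsection*{$\bullet$ Shifting}

We spell out the case of a quantum chain in a Gaussian field. In \eqref{eq:chain} take
\begin{equation}\label{eq:gauss}
V(x)=V_0-x\,O,\qquad\|V_0\|\le J,\quad\|O\|\le1,\qquad\omega_n\sim N(h,\beta^2),
\end{equation}
with the shift $h$ as the parameter. Write $O_n$ for the copy of $O$ on the sites $n-1,n$. To measure the effect of boundary conditions, fix $K\ge0$. Let $m_N^+$ and $m_N^-$ be the supremum and the infimum of $\langle N^{-1}\sum_nO_n\rangle$ over the Gibbs states (ground states if $T=0$) of $H_\omega+W$. Here $W$ ranges over all Hermitian operators with $\|W\|\le K$, and may depend on $\omega$.

\begin{theorem}[Quantum chains in a random field]\label{th:gauss}
For the model \eqref{eq:gauss}, with any $q$, any $T\ge0$ and any $\beta>0$, the function $h\mapsto\f(h)$ is of class $C^2$ on $\R$. Moreover, for all $N\in\N$,
\begin{gather}
0\le\frac{e_N''(h)}{N}\le\frac{32\,(J+|h|+\beta)}{\beta^2},\label{eq:chi}\\
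\E_h[m_N^+-m_N^-]\le\Big(\frac{32\,(J+|h|+\beta+1)}{\beta^2}+4K\Big)\frac1{\sqrt N},\label{eq:bc}
\end{gather}
and $\f''(h)$ also satisfies the bounds in \eqref{eq:chi}.
\end{theorem}

Neither the order $J/\beta^2$ in \eqref{eq:chi} nor the regularity in Theorem~\ref{th:C2} can be improved.

\begin{theorem}[Optimality]\label{th:opt}
{\rm(a)} For the Ising chain with coupling $J>0$, at $T=0$ and in a field with law $N(h,\beta^2)$, there is an $h$ with $|h|\le\beta^2/J$ and $\f''(h)\ge J/\beta^2$.

{\rm(b)} Let $\varpi\colon(0,1]\to(0,\infty)$ be non-decreasing, with $\varpi(0+)=0$. There is a classical nearest-neighbor chain with compact spin space, at $T=0$ and in a field with law $N(h,1)$, which satisfies the hypotheses of Theorem~{\rm\ref{th:C2}} and for which
\[
\limsup_{h\to0}\frac{|\f''(h)-\f''(0)|}{\varpi(|h|)}=\infty.
\]
\end{theorem}

\subsection{Discussion}\label{sec:disc}

\noindent\textbf{1.}
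The closest general result is the rounding of first-order transitions, predicted by Imry and Ma~\cite{IM} and proved in \cite{AW,GAL,AGL}. For quantum systems in dimension $d\le2$, it says that $\f$ is differentiable in the shift when the disorder is absolutely continuous and has more than two moments \cite[Theorem IV.1]{AGL}. For $d=1$ we gain a full derivative. Some extra regularity of the density $\rho$ is necessary for this, since independent spins at $T=0$ have $\f''(h)=2\rho(-h)$. For classical chains in a Gaussian field, Dario, Harel and Peled~\cite{DHP} record the rate $N^{-1/4}$ for the influence of the boundary. The proof of \eqref{eq:bc} gives $N^{-1/2}$ for classical and quantum chains alike.

\medskip\noindent\textbf{2.}
Chayes, Chayes, Fisher and Spencer~\cite{CCFS} proved the Harris bound for a finite-size correlation length. Passing from there to the specific heat requires a hyperscaling hypothesis, which we do not make. For the layered planar Ising model and the transverse-field Ising chain, the analyses of McCoy and Wu~\cite{MW} and of Fisher~\cite{Fisher} give a transition of infinite order. Rigorous results on a continuum limit and on layered dimers can be found in \cite{CGG,MT}. These works exploit the special structure of their models.

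\medskip\noindent\textbf{3.}
The method tolerates a growing cost of cutting. Suppose that \eqref{eq:cut} holds for words of length at most $N$ with $c(x)+C\kappa_N$ in place of $c(x)$, where $\kappa_N=\log(N+1)$ or $\kappa_N=N^a$, $0<a<\frac12$. Summing over dyadic scales shows that $e_{N-1}/N$ is within $O(\kappa_N/N)$ of its limit $\f$ along $N=2^j$. The proof of \eqref{eq:finite} gives $e_{N-1}''=O(N\kappa_N)$. Taking $N\asymp s^{-2}$, we obtain
\[
\f(t+s)+\f(t-s)-2\f(t)=O\big(s^2\kappa_{\lceil s^{-2}\rceil}\big).
\]
Chains with pair interactions decaying like $r^{-b}$, $\frac32<b<2$, have $a=2-b$. Pinning models with a positive, regularly varying return law have logarithmic cost. For them we get smoothing at every $t$, but we lose a logarithm against \eqref{eq:GT} at the critical point.

\medskip\noindent\textbf{4.}
The results have three limitations. First, they concern parameters that act through the law of the disorder. Second, they do not exclude transitions of higher order, and we do not know whether finite $q$ forces more regularity than $C^2$. Third, they say nothing about disorder that is i.i.d.\ in two or more directions. In three dimensions the conclusion is false \cite{BK}, and in two dimensions it is predicted to fail for the random-bond Ising model \cite{DD}.

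\medskip\noindent\textbf{5.}
A Cauchy--Schwarz estimate on each dyadic scale would give \eqref{eq:finite} with an extra factor $\log N$, which does not even rule out the singularity of the pure Ising model. We avoid this loss through an exact identity, Lemma~\ref{lem:id}. It was suggested by the Wiener--Hopf factorization and by Williams' decomposition of a path at its extremum \cite{Williams}. Lemma~\ref{lem:harm} adapts the biharmonic representatives of quasimorphisms of Burger and Monod~\cite{BM} and of Bj\"orklund and Hartnick~\cite{BH}. Lemma~\ref{lem:dec} exploits an almost maximal cut, in the spirit of the almost maximal directional derivatives of Preiss~\cite{Preiss}.

\section{The smoothing inequality: proof of Theorem~\ref{th:bound}}\label{sec:bound}

\subsection{Splitting a random walk at its maximum}

Let $\eps_1,\dots,\eps_n$ be independent uniform signs, and let $S_k:=\eps_1+\dots+\eps_k$, with $S_0:=0$.

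\begin{lemma}\label{lem:id}
There are functions $D_1,\dots,D_n$ of the signs such that $S_n^2-n=\sum_{k=1}^nD_k$ and
\begin{equation}\label{eq:D}
\E[D_k\mid\eps_1,\dots,\eps_{k-1}]=\E[D_k\mid\eps_{k+1},\dots,\eps_n]=0,\qquad\E|D_k|\le4.
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{gather*}
P_k:=(S_{k-1}+1)\,\ind_{\{S_j\le S_{k-1}\ \forall\,0\le j\le k-1\}},\qquad
Q_k:=(S_k-S_n+1)\,\ind_{\{S_j\le S_k\ \forall\,k\le j\le n\}},\\
D_k:=P_k(1+\eps_k)+(1-\eps_k)Q_k-P_kQ_k-1.
\end{gather*}
The variable $P_k$ depends only on $\eps_1,\dots,\eps_{k-1}$. It is the position at time $k-1$ of the walk $j\mapsto1+S_{k-1}-S_{k-1-j}$ stopped at $0$. Similarly, $Q_k$ depends only on $\eps_{k+1},\dots,\eps_n$, and is the position at time $n-k$ of the walk $j\mapsto1+S_k-S_{k+j}$ stopped at $0$. Both are therefore non-negative with mean $1$. Since $P_k,\eps_k,Q_k$ are independent, \eqref{eq:D} follows.

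Let $M:=\max_{0\le j\le n}S_j$ and $M':=M-S_n$. The product $P_k(1+\eps_k)$ equals $2S_k$ if $k$ is the first visit to one of the levels $1,\dots,M$, and vanishes otherwise. The product $(1-\eps_k)Q_k$ equals $2(S_{k-1}-S_n)$ if $k-1$ is the last visit to one of the levels $S_n+1,\dots,M$, and vanishes otherwise. Hence
\[
\sum_kP_k(1+\eps_k)=M(M+1),\qquad\sum_k(1-\eps_k)Q_k=M'(M'+1).
\]
Next, $P_k(1+\eps_k)Q_k$ is non-zero only when $k$ is the first visit to $M$, and $P_k(1-\eps_k)Q_k$ is non-zero only when $k-1$ is the last visit to $M$. This gives
\[
\sum_kP_k(1+\eps_k)Q_k=2M(M'+1),\qquad\sum_kP_k(1-\eps_k)Q_k=2(M+1)M',
\]
also when $M=0$ or $M'=0$. Averaging the last two identities, we find $\sum_kP_kQ_k=2MM'+M+M'$. Therefore $\sum_kD_k=(M-M')^2-n=S_n^2-n$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:key}}

We treat signs first, then weighted signs, and then general variables.

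\medskip\noindent\textbf{1.}
Let $G$ be a function of $n$ uniform signs that satisfies \eqref{eq:split} with constants $c_k$. By Lemma~\ref{lem:id},
\begin{equation}\label{eq:step1}
\big|\E[G\,(S_n^2-n)]\big|=\Big|\sum_{k=1}^n\E[(G-L_k-R_k)D_k]\Big|\le4\sum_{k=1}^nc_k.
\end{equation}

\medskip\noindent\textbf{2.}
Let $G$ be a function of $N$ uniform signs that satisfies \eqref{eq:split} with constants $c_k$. We claim that, for all real $a_1,\dots,a_N$,
\begin{equation}\label{eq:step2}
\Big|\sum_{i\ne j}a_ia_j\,\E[G\,\eps_i\eps_j]\Big|\le2\pi\sum_{k=1}^Nc_ka_k^2.
\end{equation}
By flipping coordinates and by continuity, we may assume that all $a_k>0$. Choose odd integers $n_k=n_k(r)$ with $n_k/r\to a_k^2$ as $r\to\infty$. Split $n=\sum_kn_k$ new signs into consecutive groups of sizes $n_k$, and call the group sums $T_k$. The function $\widetilde G:=G(\sign T_1,\dots,\sign T_N)$ satisfies \eqref{eq:split}, with constant $c_k$, at every position in the $k$-th group. Moreover,
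\[
S_n^2-n=\sum_k(T_k^2-n_k)+\sum_{i\ne j}T_iT_j.
\]
The signs of the $T_k$ are uniform and independent of their absolute values. Hence the first sum is orthogonal to $\widetilde G$, and \eqref{eq:step1} becomes
\[
\Big|\sum_{i\ne j}\E|T_i|\;\E|T_j|\;\E[G\,\eps_i\eps_j]\Big|\le4\sum_kc_kn_k.
\]
Dividing by $r$ and using $\E|T_k|/\sqrt r\to a_k\sqrt{2/\pi}$, we get \eqref{eq:step2}.

\medskip\noindent\textbf{3.}
In the general case, take independent copies $X^+,X^-$ of $(X_k)_k$ and independent uniform signs $\eps=(\eps_k)_k$. Put
\[
X^\eps:=(X_k^{\eps_k})_k,\qquad a_k:=\phi_k(X_k^+)-\phi_k(X_k^-),\qquad\hat c_k:=c_k(X_k^+)+c_k(X_k^-).
\]
For a.e.\ $(X^+,X^-)$, the function $\eps\mapsto G(X^\eps)$ satisfies \eqref{eq:split} with constants $\hat c_k$. Changing one coordinate at a time, we also see that $|G(X^+)-G(X^-)|\le\sum_k\hat c_k$. Thus $|G|\le C+\sum_kc_k(X_k)$ a.s.\ for some constant $C$, and all the expectations below are finite.

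The vectors $X^\eps$ and $X^{-\eps}$ are independent copies of $(X_k)_k$, and $\eps_ka_k=\phi_k(X_k^{\eps_k})-\phi_k(X_k^{-\eps_k})$. Since the $\phi_k$ are centered,
\[
\E[G(X^\eps)\,\eps_i\eps_j\,a_ia_j]=\E[G\,\phi_i\phi_j]\qquad\text{for } i\ne j.
\]
Applying \eqref{eq:step2} conditionally on $(X^+,X^-)$, we bound the left-hand side of \eqref{eq:key} by $2\pi\sum_k\E[\hat c_ka_k^2]$. Finally, $\E[\hat c_ka_k^2]=2\E[c_k\phi_k^2]+2\E[c_k]\E[\phi_k^2]$.
\qed

\subsection{Proof of Theorem~\ref{th:bound}}

By \eqref{eq:cuts}, $|\Phi(w)|\le\prod_i(1+c(w_i))$. Hence $e_N(t)$ is a bounded $N$-linear form on $L^1((1+c)\mu)$, evaluated at $(p_t,\dots,p_t)$. It is therefore of class $C^2$, with
\begin{equation}\label{eq:leib}
e_N''(t)=\sum_id_i+\sum_{i\ne j}q_{ij},
\end{equation}
where
\[
d_i:=\int\Phi(w)\,p_t''(w_i)\prod_{j\ne i}p_t(w_j)\,\mu^{\otimes N}(\dd w),\qquad
q_{ij}:=\E_t\big[\Phi(\omega_1\cdots\omega_N)\,\phi_t(\omega_i)\phi_t(\omega_j)\big].
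\]
Write $w=uw_iv$. Since $\int p_t''\,\dd\mu=0$, we may subtract $\Phi(u)+\Phi(v)$ from $\Phi(w)$ in $d_i$. This gives
\begin{equation}\label{eq:di}
|d_i|\le\int c\,|p_t''|\,\dd\mu.
\end{equation}
Proposition~\ref{pr:key}, with $G=\Phi$, bounds the second sum in \eqref{eq:leib}, and \eqref{eq:finite} follows.

The functions $e_N/N$ converge pointwise, and their second derivatives are locally bounded uniformly in $N$. By the Arzel\`a--Ascoli theorem they converge in $C^1$ on compact sets. Passing to the limit in Taylor's inequality, we obtain \eqref{eq:smooth}.
\qed

\section{Continuity of the second derivative: proof of Theorem~\ref{th:C2}}\label{sec:C2}

We show that, after a bounded modification of $\Phi$, a long stretch of typical disorder almost decouples its two sides, whatever they contain. We then apply Proposition~\ref{pr:key} to blocks separated by such stretches, where the cost of a cut is small.

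\subsection{Notation}

Fix $t_0\in I$, and abbreviate $\nu:=\nu_{t_0}$, $\E:=\E_{t_0}$ and $\bar c:=\int c\,\dd\nu$. We write $\xi_m,\xi_m'$ for independent words of $m$ i.i.d.\ letters. The term ``a.e.'' refers to products of $\nu$, which have the same null sets as products of any $\nu_t$. Restricting $\mu$ to $\{p_{t_0}>0\}$, we may assume that $p_t>0$ $\mu$-a.e.\ for every $t$.

\subsection{Preparation}

\begin{lemma}[Harmonic version]\label{lem:harm}
There is a bounded measurable function $r$ on words such that $\Psi(w):=\Phi(w)-|w|\f(t_0)+r(w)$ satisfies $\Psi(\emptyset)=0$ and, for a.e.\ word $w$ of each length,
\begin{equation}\label{eq:harm}
\int\Psi(xw)\,\nu(\dd x)=\int\Psi(wx)\,\nu(\dd x)=\Psi(w).
\end{equation}
\end{lemma}

\begin{proof}
Write $e_i=e_i(t_0)$. For $i,j\ge1$, set
\[
r_{i,j}(w):=\E[\Phi(\xi_iw\xi_j')]-e_i-e_j-\Phi(w).
\]
Cutting at the last letter of $\xi_i$ and at the first letter of $\xi'_j$, and using $|e_i-e_{i-1}|\le\bar c$, we get $|r_{i,j}|\le4\bar c$. By definition,
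\[
\int(\Phi+r_{i,j})(xw)\,\nu(\dd x)=(\Phi+r_{i+1,j})(w)+e_{i+1}-e_i.
\]
Let $r_n:=n^{-2}\sum_{i,j=1}^nr_{i,j}$. By telescoping and \eqref{eq:fe}, uniformly in $w$,
\[
\int(\Phi+r_n)(xw)\,\nu(\dd x)=(\Phi+r_n)(w)+\f(t_0)+o(1),\qquad n\to\infty.
\]
The same holds with $wx$ in place of $xw$. By a diagonal argument, a subsequence of $(r_n)$ converges weakly in $L^2(\nu^{\otimes N})$ for every $N\ge0$. The limit has a version $r_\infty$ with $|r_\infty|\le4\bar c$ everywhere. Integration over one letter is weakly continuous, so $r:=r_\infty-r_\infty(\emptyset)$ has the required properties.
\end{proof}

The function $\Psi$ satisfies Assumption~\ref{ass:model} with $c$ increased by a constant, which does not affect Assumption~\ref{ass:dis}. Its free energy is $\f-\f(t_0)$. We may therefore \emph{assume from now on that $\Phi$ itself satisfies \eqref{eq:harm}}. Then
\begin{equation}\label{eq:pad}
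\E[\Phi(\xi_iw\xi_j')]=\Phi(w)\quad\text{for a.e.\ $w$ and all } i,j\ge0.
\end{equation}
In particular $\E[\Phi(\xi_i)]=0$. For $m\ge1$, define
\[
g_m(u,v):=\E[\Phi(u\xi_mv)]-\Phi(u)-\Phi(v).
\]

\begin{lemma}[Decoupling]\label{lem:dec}
For every $\eta>0$ there is an $m\in\N$ such that $|g_m(u,v)|\le\eta$ for a.e.\ pair of words $(u,v)$, of any lengths.
\end{lemma}

\begin{proof}
By \eqref{eq:harm}, $g_{m+1}(u,v)=\int g_m(ux,v)\,\nu(\dd x)$ a.e. So an a.e.\ upper bound on $g_m$ persists for larger $m$. Since $-\Phi$ satisfies the same hypotheses as $\Phi$, it suffices to find $m$ with $g_m\le\eta$ a.e.

\medskip\noindent\textbf{1.}
We first estimate the effect of planting a pattern at a random place. Let $Q$ be a random word of length $l\ge1$ whose density $\rho$ with respect to $\nu^{\otimes l}$ is at most $\kappa$. Let $n\in\N$ and $m:=nl+2$. Pick $i$ uniformly in $\{1,\dots,n\}$. Given $i$, let $Y,Y'$ be independent words of i.i.d.\ letters with law $\nu$, of lengths $1+(i-1)l$ and $1+(n-i)l$. Take $(i,Y,Y')$ independent of $Q$. We claim that, for all $u,v$,
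\begin{equation}\label{eq:plant}
\big|\E[\Phi(uYQY'v)]-\E[\Phi(u\xi_mv)]-\E[\Phi(Q)]\big|\le\delta_n:=\frac{2\bar c\,\kappa}{\sqrt n}.
\end{equation}

Write $\xi_m=xzx'$, where $x,x'$ are letters and $z$ consists of $n$ blocks $z^1,\dots,z^n$ of length $l$. The law of $YQY'$ has density $\bar\rho:=n^{-1}\sum_{j}\rho(z^j)$ with respect to the law of $\xi_m$. Hence the difference of the first two terms in \eqref{eq:plant} is $\E[\Phi(uxzx'v)(\bar\rho-1)]$.

Replace $\Phi(uxzx'v)$ by $\Phi(u)+\Phi(z)+\Phi(v)$. The error is at most $c(x)+c(x')$, which is independent of $\bar\rho$. The expectation therefore changes by at most $2\bar c\,\E|\bar\rho-1|\le\delta_n$. The terms $\Phi(u)$ and $\Phi(v)$ contribute nothing, because $\E[\bar\rho]=1$. By \eqref{eq:pad}, $\E[\Phi(z)(\bar\rho-1)]=\E[\Phi(Q)]$. This proves \eqref{eq:plant}.

\medskip\noindent\textbf{2.}
We plant a pattern across which a cut is almost as costly as possible. Let $\Gamma$ be the supremum, over all pairs of lengths, of the essential supremum of $g_1$. By \eqref{eq:cut}, $|\Gamma|\le\bar c$. Choose two lengths, and a set of pairs of words of those lengths, with positive measure $1/\kappa$, on which $g_1>\Gamma-\eta/2$. Let $(a,b)$ have the product law conditioned on this set. Independently, sample from products of $\nu$ a letter $\zeta$ and words $a',b'$ with the same lengths as $a,b$.

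The words $a\zeta b$, $a\zeta b'$ and $a'\zeta b$ have the same length $l$, and their densities are at most $\kappa$. Apply \eqref{eq:plant} to each of them, with $v=\emptyset$ for the second and $u=\emptyset$ for the third. Removing i.i.d.\ letters from the ends by \eqref{eq:pad}, we obtain for a.e.\ $(u,v)$ the relations
\begin{align*}
\E[\Phi(uYa\zeta bY'v)]&\ge\E[\Phi(u\xi_mv)]+\E[\Phi(a\zeta b)]-\delta_n,\\
\E[\Phi(uYa)]&\le\Phi(u)+\E[\Phi(a)]+\delta_n,\\
\E[\Phi(bY'v)]&\le\Phi(v)+\E[\Phi(b)]+\delta_n.
\end{align*}
By Fubini's theorem and absolute continuity, for a.e.\ $(u,v)$ we have $g_1(uYa,bY'v)\le\Gamma$ a.s. Subtracting the last two relations from the first, we get
\[
\Gamma\ge\E[g_1(uYa,bY'v)]\ge g_m(u,v)+\E[g_1(a,b)]-3\delta_n.
\]
Since $g_1(a,b)>\Gamma-\eta/2$, it follows that $g_m(u,v)\le\eta/2+3\delta_n$. This is at most $\eta$ for large $n$, and the choice of $n$ does not depend on $u,v$ or on their lengths.
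\end{proof}

\subsection{Proof of Theorem~\ref{th:C2}}

Fix a compact neighborhood $I_0\subset I$ of $t_0$. Below, $C$ denotes constants that depend only on $\sup_{t\in I_0}\int(1+c)(p_t+|p_t''|+\phi_t^2p_t)\,\dd\mu$.

\medskip\noindent\textbf{1.}
Let $\eta\in(0,1)$, and take $m$ from Lemma~\ref{lem:dec}. By \eqref{eq:cuts},
\[
\big|\E_t[\Phi(u\xi_mv)]-\E[\Phi(u\xi_mv)]\big|\le\int\sum_{i=1}^mc(w_i)\,\big|p_t^{\otimes m}-p_{t_0}^{\otimes m}\big|(w)\,\mu^{\otimes m}(\dd w).
\]
The right-hand side tends to $0$ as $t\to t_0$. So there is an open interval $I_\eta\subset I_0$ containing $t_0$ such that, for $t\in I_\eta$,
\begin{equation}\label{eq:dect}
\big|\E_t[\Phi(u\xi_mv)]-\Phi(u)-\Phi(v)\big|\le2\eta\qquad\text{for a.e. }(u,v).
\end{equation}
Fix an integer $\ell\ge m/\eta^2$. For $k\ge2$, let $N:=k\ell+(k-1)m$. Split $\{1,\dots,N\}$ into $k$ \emph{blocks} of length $\ell$, separated by \emph{buffers} of length $m$. We will prove that
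\begin{equation}\label{eq:goal}
|e_N''(t)-k\,e_\ell''(t)|\le C\eta\,k\ell\qquad\forall\,t\in I_\eta.
\end{equation}

\medskip\noindent\textbf{2.}
Consider first the terms of \eqref{eq:leib} that involve a buffer site. By \eqref{eq:di}, the $d_i$ contribute at most $Ckm$. Set $q_{ii}:=0$. Proposition~\ref{pr:key}, applied to arbitrary multiples of the $\phi_t(\omega_i)$, shows that the symmetric matrix $(q_{ij})$ has operator norm at most $C$. The sum of its entries with at least one index in a buffer is therefore at most $2C\sqrt{km}\sqrt N$ in absolute value. Since $N\le2k\ell$ and $m\le\eta^2\ell$, the buffer terms contribute at most $C\eta k\ell$ in total.

\medskip\noindent\textbf{3.}
Let $Z_1,\dots,Z_k$ be the words in the blocks. For a word $z$ of length $\ell$, put
\[
\Lambda(z):=\sum_i\phi_t(z_i),\qquad\Theta(z):=\sum_i\frac{p_t''}{p_t}(z_i)+\sum_{i\ne i'}\phi_t(z_i)\phi_t(z_{i'}).
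\]
Both are centered under $\E_t$, with $\E_t[\Lambda^2]\le C\ell$ and $\E_t|\Theta|\le C\ell$. For the latter bound, write the double sum as $\Lambda^2-\sum_i\phi_t(z_i)^2$. Define
\[
G:=\E_t\big[\Phi(\omega_1\cdots\omega_N)\,\big|\,Z_1,\dots,Z_k\big]-\sum_{j=1}^k\Phi(Z_j).
\]
The terms of \eqref{eq:leib} that involve only block sites add up to
\begin{equation}\label{eq:blocks}
\E_t\bigg[\Big(G+\sum_j\Phi(Z_j)\Big)\Big(\sum_j\Theta(Z_j)+\sum_{j\ne j'}\Lambda(Z_j)\Lambda(Z_{j'})\Big)\bigg].
\end{equation}
By independence and centering, $\sum_j\Phi(Z_j)$ contributes exactly $k\,\E_t[\Phi(Z_1)\Theta(Z_1)]=k\,e_\ell''(t)$.

\medskip\noindent\textbf{4.}
As a function of $Z_1,\dots,Z_k$, the variable $G$ satisfies \eqref{eq:split} with $c_j=4\eta$. To see this for $1<j<k$, write the whole word as $u\,\xi_mZ_j\xi_m'\,v$, where $\xi_m,\xi_m'$ are the buffers adjacent to block $j$. By two applications of \eqref{eq:dect}, the average of $\Phi$ over these two buffers is a.s.\ within $4\eta$ of $\Phi(u)+\Phi(Z_j)+\Phi(v)$. Averaging over the other buffers gives \eqref{eq:split}, with
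\[
L_j:=\E_t[\Phi(u)\mid Z_1,\dots,Z_{j-1}]-\sum_{i<j}\Phi(Z_i)
\]
and $R_j$ defined symmetrically. For $j=1$ and $j=k$ a single application of \eqref{eq:dect} suffices.

The variables $L_j,R_j$ are integrable and independent of $Z_j$, so $|\E_t[G\,\Theta(Z_j)]|\le4\eta\,\E_t|\Theta|\le C\eta\ell$. By Proposition~\ref{pr:key},
\[
\Big|\sum_{j\ne j'}\E_t[G\,\Lambda(Z_j)\Lambda(Z_{j'})]\Big|\le32\pi\eta\,k\,\E_t[\Lambda^2]\le C\eta k\ell.
\]
Thus $G$ contributes at most $C\eta k\ell$ to \eqref{eq:blocks}, and \eqref{eq:goal} is proved.

\medskip\noindent\textbf{5.}
Divide \eqref{eq:goal} by $N$, integrate between two points $s\ne t$ of $I_\eta$, and let $k\to\infty$. Since $e_N'/N\to\f'$, we get
\[
\bigg|\frac{\f'(t)-\f'(s)}{t-s}-\frac1{\ell+m}\,\frac{e_\ell'(t)-e_\ell'(s)}{t-s}\bigg|\le C\eta.
\]
The function $e_\ell$ is of class $C^2$. Hence, as $s,t\to t_0$, the upper and lower limits of the first quotient differ by at most $2C\eta$. The constant $C$ does not depend on $\eta$, so this quotient converges as $s,t\to t_0$. Since $t_0$ is arbitrary, $\f''$ exists everywhere on $I$. Letting first $s\to t$ and then $t\to t_0$, we see that it is continuous.
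\qed

\section{Quantum chains in a random field: proof of Theorem~\ref{th:gauss}}\label{sec:gauss}

Theorems~\ref{th:bound} and~\ref{th:C2} apply with $c(x)=J+|x|$, so $\f\in C^2(\R)$. Write $\omega_1=h+\beta g$ with $g$ standard normal. Then $\phi_h=g/\beta$, $p_h''/p_h=(g^2-1)/\beta^2$ and $c\le J+|h|+\beta|g|$. Since $\E[(g^2-1)^2]=2$ and $\E|g|+\E|g|^3=3\sqrt{2/\pi}<2.4$, we have
\[
\beta^2B_h\le(\sqrt2+9.6\,\pi)(J+|h|+\beta)\le32\,(J+|h|+\beta).
\]
This gives the upper bound in \eqref{eq:chi} and, by \eqref{eq:smooth}, the same bound for $\f''$.

Let $F_W(s)$ be defined like $\Phi$ in \eqref{eq:chain}, with Hamiltonian $H_\omega+W-s\sum_nO_n$. By the Gibbs variational principle, $F_W$ is convex. As $\E_h[F_0(s)]=e_N(h+s)$, both $e_N$ and $\f$ are convex, which gives the lower bounds.

By the same principle, the expectation of $\sum_nO_n$ in any Gibbs or ground state of $H_\omega+W$ is a subgradient of $F_W$ at $0$. Since $|F_W-F_0|\le K$, for $s>0$ we have
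\[
Nm_N^+\le\frac{F_0(s)-F_0(0)+2K}{s},\qquad Nm_N^-\ge\frac{F_0(0)-F_0(-s)-2K}{s}.
\]
Therefore
\[
\E_h[m_N^+-m_N^-]\le\frac{e_N(h+s)+e_N(h-s)-2e_N(h)+4K}{Ns}.
\]
Choosing $s=N^{-1/2}$ and using \eqref{eq:chi}, we obtain \eqref{eq:bc}.
\qed

\section{Optimality: proof of Theorem~\ref{th:opt}}\label{sec:opt}

\noindent\textbf{1.}
For $J,\lambda>0$ and $w\in\R^N$, let
\[
\Phi_{J,\lambda}(w):=\max_{\sigma_0,\dots,\sigma_N\in\{\pm1\}}\ \sum_{n=1}^N\big[\lambda w_n\sigma_n+J(\sigma_{n-1}\sigma_n-1)\big].
\]
Assumption~\ref{ass:model} holds with $c(x)=2J+\lambda|x|$. For letters with law $N(h,\beta^2)$, the free energy $\f_{J,\lambda}$ is $\lambda$-Lipschitz, and it is $C^2$ by Theorem~\ref{th:C2}. Constant configurations give $\f_{J,\lambda}(h)\ge\lambda|h|$. We claim that
\begin{equation}\label{eq:IM}
\f_{J,\lambda}(0)\le\frac{\lambda^2\beta^2}{2J}.
\end{equation}

Let $U_n\pm Y_n$ be the maximum for the first $n$ letters under the constraint $\sigma_n=\pm1$. Then $U_0=Y_0=0$ and
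\[
U_{n+1}=U_n+(|Y_n|-J)^+,\qquad Y_{n+1}=\max\{-J,\min\{Y_n,J\}\}+\lambda\omega_{n+1}.
\]
Since $\min\{y^2,J^2\}\le y^2-2J(|y|-J)^+$, at $h=0$ we have
\[
\E[Y_{n+1}^2]\le\E[Y_n^2]-2J\,\E[U_{n+1}-U_n]+\lambda^2\beta^2.
\]
Summing over $n$ gives $2J\,\E[U_N]\le N\lambda^2\beta^2$. As $\Phi_{J,\lambda}=U_N+|Y_N|$ and $|Y_N|\le J+\lambda|\omega_N|$, this proves \eqref{eq:IM}.

With $s:=\lambda\beta^2/J$, it follows that
\[
\f_{J,\lambda}(s)+\f_{J,\lambda}(-s)-2\f_{J,\lambda}(0)\ge\lambda s=\frac{J}{\beta^2}\,s^2.
\]
Hence $\f_{J,\lambda}''\ge J/\beta^2$ somewhere in $[-s,s]$. Part (a) is the case $\lambda=1$.

\medskip\noindent\textbf{2.}
For part (b), take $\beta=1$ and $\Phi:=\sum_{k\ge1}\Phi_{J_k,\lambda_k}$. Here $J_k:=\theta^k$ and $\lambda_k:=J_ks_k$, with $\theta\in(0,1)$ and $s_k\in(0,\frac1{4k}]$ to be chosen. This is a nearest-neighbor chain with spin space $\{\pm1\}^\N$, and the cost of cutting its $k$-th component is at most $J_k(2+|x|)$. The hypotheses of Theorem~\ref{th:C2} are therefore satisfied.

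Write $\f_k:=\f_{J_k,\lambda_k}$. By dominated convergence, $\f=\sum_k\f_k$. By Theorem~\ref{th:bound}, $|\f_k''|\le C_0J_k$ on $[-1,1]$ for a universal constant $C_0$, so $\f''=\sum_k\f_k''$ there. Fix $\theta$ so small that $2C_0\sum_{j>k}J_j\le J_k/4$ for all $k$. Then choose the $s_k$ inductively, so small that $\varpi(4s_k)\le J_k/k$ and that the continuous function $\sum_{j<k}\f_j''$ oscillates by at most $J_k/4$ on $[-4s_k,4s_k]$.

By Step 1, $\f_k''\ge J_k$ at some point of $[-4s_k,4s_k]$. Since $|\f_k'|\le\lambda_k$, we also have $\f_k''\le2\lambda_k/(8s_k)=J_k/4$ at some point of this interval. Thus $\f_k''$ oscillates there by at least $3J_k/4$, and $\f''$ by at least $J_k/4$. So there is an $h_k$ with $0<|h_k|\le4s_k$ and
\[
|\f''(h_k)-\f''(0)|\ge\frac{J_k}{8}\ge\frac k8\,\varpi(|h_k|).
\]
Letting $k\to\infty$ completes the proof.
\qed

\end{document}
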